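\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\abs#1{\lvert#1\rvert}
\def\norm#1{\lVert#1\rVert}
\def\av#1{\langle#1\rangle}
\let\eps=\varepsilon
\def\X{\boldsymbol{X}}
\def\x{\boldsymbol{x}}
\def\y{\boldsymbol{y}}
\def\z{\boldsymbol{z}}
\def\Om{\boldsymbol{\varOmega}}
\def\calC{\mathcal{C}}
\def\E{\operatorname{\mathbb{E}}}
\def\Var{\operatorname{Var}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\Reals{{\mathbb{R}}}
\def\Complexes{{\mathbb{C}}}

\begin{document}

\title{Optimal decay conditions for cumulant series of complex functions
of independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how quickly the high-order part of a complex function $f$ of
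independent random variables must decay for its cumulant series to converge,
and we bound the tail of the series. For the sums of mixed differences used by
Isaev (2025), we lower the exponential weight of order $k$ from
$e^{3\alpha k/2}$ to $(\cos\alpha)^{-(k-1)/2}\approx e^{\alpha^2k/4}$ and show
that this base is exact. We then dispense with these sums: first differences of
the part of degree $k$ suffice, with a weight $e^{25\alpha k}$ that is optimal
up to the constant in the exponent. In particular, if $f$ has degree $d$ and no
single variable can change it by more than~$1$, then $\E e^{\lambda f}\ne0$ for
$\abs\lambda\le 1/(130d)$ in every dimension, and the order $1/d$ is best
possible.
\end{abstract}

\section{Introduction}

For a bounded complex random variable $W$, the \textit{cumulants}
$\kappa_r(W)$ are the coefficients in the expansion
\[
  \log\E e^{tW}=\sum_{r\ge1}\frac{\kappa_r(W)\,t^r}{r!}.
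\]
The radius of convergence is the distance from the origin to the nearest zero of
$\E e^{tW}$. We ask when the series converges at $t=1$, and how large its tail
is, if $W$ is a function of many independent random variables. Approximations by
two cumulants were given by Catoni~\cite{Catoni} for real functions and by Isaev
and McKay~\cite{mother} for complex ones. Any number of cumulants was allowed by
Isaev, McKay and Zhang~\cite{eulerian} in the real case and by
Isaev~\cite{Isaev} in the complex case. We recall the last result as
Theorem~\ref{T:Isaev}.

Let $\X=(X_1,\ldots,X_n)$ have independent components and take values in
$\Om=\varOmega_1\times\cdots\times\varOmega_n$, and put $[n]=\{1,\ldots,n\}$.
All functions on $\Om$ are assumed bounded and measurable. We abbreviate
$\E f(\X)$ and $\kappa_r(f(\X))$ to $\E f$ and $\kappa_r(f)$, and write $\E_j$
for integration over the $j$th coordinate only. The Hoeffding
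decomposition~\cite{Hoeffding} is
\[
  f=\sum_{V\subseteq[n]}f_V,\qquad
  f_V=\prod_{j\in V}(I-\E_j)\prod_{j\notin V}\E_j\,f .
\]
It is the unique decomposition in which $f_V$ depends only on the coordinates in
$V$ and $\E_jf_V=0$ for all $j\in V$. The averaged mixed difference attached to
$V$ in~\cite{Isaev} equals $\norm{f_V}_\infty$. For $k\in[n]$, define
\[
  f^{(k)}=\sum_{\abs V=k}f_V,\qquad
  S_k(f)=\max_{j\in[n]}\sum_{V\ni j,\ \abs V=k}\norm{f_V}_\infty .
\]

\begin{thm}[Isaev \cite{Isaev}]\label{T:Isaev}
Let $m\ge1$ be an integer and $0<\alpha\le\frac1{100}$. If
$f:\Om\to\Complexes$ satisfies
\begin{equation}\label{old}
  \sum_{k=t}^n e^{3\alpha k/2}\,2^t\binom{k-1}{t-1}S_k(f)\le\alpha
  \qquad\text{for every $t\in[m]$,}
\end{equation}
then $\E e^f=(1+\delta)^n\exp\bigl(\sum_{r=1}^m\kappa_r(f)/r!\bigr)$ with
$\abs\delta\le e^{(100\alpha)^{m+1}}-1$, and
$\abs{\kappa_r(f)}\le n\frac{(r-1)!}{50r}(80\alpha)^r$ for $2\le r\le m$.
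\end{thm}

Condition \eqref{old} is restrictive in two ways. It carries an exponential
weight, and it adds up the norms of the components $f_V$, so cancellation between
them is lost. We first find the exact exponential weight. Let
$\omega_p(k)=(1+k/p)^p$ for $p\ge1$, and let $\omega_0(k)=1$.

\begin{thm}\label{T:weights}
Let $m\ge1$ be an integer and $0<\alpha\le\frac12$. Suppose
$f:\Om\to\Complexes$ satisfies
\begin{equation}\label{new1}
  \sum_{k=1}^n(\cos\alpha)^{-(k-1)/2}\sqrt{\omega_{m-1}(k-1)}\;S_k(f)\le\alpha .
\end{equation}
Then the cumulant series converges absolutely,
$\E e^f=\exp\bigl(\sum_{r\ge1}\kappa_r(f)/r!\bigr)$, and the bounds
\begin{equation}\label{bounds}
\begin{aligned}
  \biggl|\sum_{r>m}\frac{\kappa_r(f)}{r!}\biggr|
    &\le 2mn\,\alpha^2(K\alpha)^{m-1},\\
  \abs{\kappa_r(f)}&\le 2n\,r!\,\alpha^2(K\alpha)^{r-2}
  \qquad(2\le r\le m+1)
\end{aligned}
\end{equation}
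hold with $K=2$.
\end{thm}

Theorem~\ref{T:weights} contains Theorem~\ref{T:Isaev}; this is checked at the
end of Section~\ref{S:hoeffding}.

Our main result removes the second restriction. We say that $g$ has
\textit{degree at most $k$} if it is a finite sum of functions each depending on
at most $k$ coordinates. Equivalently, $g_V=0$ whenever $\abs V>k$. Define
\[
  L(g)=\sup\bigl\{\abs{g(\x)-g(\y)}:
     \text{$\x,\y\in\Om$ differ in at most one coordinate}\bigr\}.
\]

\begin{thm}\label{T:main}
Let $m\ge1$ be an integer and $0<\alpha\le\frac1{100}$. Suppose
$f=f_0+f_1+\cdots+f_n$, where $f_k:\Om\to\Complexes$ has degree at most $k$ and
\begin{equation}\label{new2}
  \sum_{k=1}^n e^{25\alpha k}\,\omega_{m-1}(k)\,L(f_k)\le\alpha .
\end{equation}
Then the cumulant series converges absolutely,
$\E e^f=\exp\bigl(\sum_{r\ge1}\kappa_r(f)/r!\bigr)$, and \eqref{bounds} holds
with $K=100$.
\end{thm}

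One may always take $f_k=f^{(k)}$ for $k\ge1$. In that case
\[
  L(f^{(k)})\le 2\max_{j\in[n]}\;
     \Bigl\|\sum_{V\ni j,\ \abs V=k}f_V\Bigr\|_\infty\le 2S_k(f),
\]
so the norm has moved outside the sum over $V$. The gain can be a power of $n$
already for $k=3$; see Section~\ref{S:degree}.

It is natural to hope for a single statement that combines the weight of
Theorem~\ref{T:weights} with the quantities $L(f^{(k)})$ of
Theorem~\ref{T:main}. Part (b) of the next theorem shows that this is false.

\begin{thm}\label{T:sharp}
Let $p\ge0$. In each of the following examples, $\X$ is uniform on $\Om$.
\begin{itemize}
\item[(a)] If $0<\alpha\le\frac12$ and $1\le b<(\cos\alpha)^{-1/2}$, then there
are $n$ and $f:(\{\pm1\}^2)^n\to\Complexes$ with
$\sum_k k^pb^{k-1}S_k(f)\le\alpha$ and $\E e^f=0$.
\item[(b)] If $0<\alpha\le\frac1{100}$, then there are $n$ and
$f:\{\pm1\}^n\to\Complexes$ with
$\sum_k k^pe^{\alpha k/7}L(f^{(k)})\le\alpha$ and $\E e^f=0$.
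\item[(c)] If $d\ge2$, then there are $n$ and $f:\{\pm1\}^n\to\Reals$ of degree
at most $d$ with $L(f)\le1$ such that $\E e^{\lambda f}=0$ for some complex
$\lambda$ with $\abs\lambda<7/d$.
\end{itemize}
\end{thm}

Thus the base in \eqref{new1} is optimal for every $\alpha\le\frac12$, and the
best constant in place of $25$ in \eqref{new2} lies between $\frac17$ and $25$.
We do not determine that constant, and we do not claim that the polynomial
factors needed for $m\ge2$ are optimal.

In statistical mechanics, $\E e^f$ is a partition function with many-body
interactions. Cluster expansions prove that it does not vanish under conditions
on sums of norms with exponential weights; see \cite{KP,NF}. Dobrushin and
Martirosyan~\cite{DM} showed that some exponential weight is necessary in
general, although none is needed in the special lattice-gas and Ising norms
\cite{GM,Israel,EF}.

The closest results are due to Barvinok. For a polynomial $f=\sum_Vc_V\x^V$ of
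degree $d$ on the uniform cube $\{\pm1\}^n$, he proved in~\cite{BarCube} that
$\E e^{\lambda f}\ne0$ if
$\abs\lambda\sqrt d\,\max_j\sum_{V\ni j}\abs{c_V}\le0.55$. In~\cite{BarMulti} he
treated sums $f=\sum_i\phi_i$ on arbitrary product spaces, where
$L(\phi_i)\le1$, each $\phi_i$ depends on at most $r\ge2$ coordinates, and each
coordinate occurs in at most $c$ of the $\phi_i$. He obtained the zero-free disc
$\abs\lambda\le 1/(3c\sqrt{r-1})$ and showed that it is sharp up to a constant.
Versions for Gaussian, exponential and biased Bernoulli variables appear in
\cite{BarGauss,BarField}. The scale $\alpha^2k$ in Theorem~\ref{T:weights}
corresponds to his factor $\sqrt r$, and our proof of that theorem builds on his
induction. What we add there is the exact base and the tail bound. All of these
criteria add up the contributions of terms with few variables each. In
Theorem~\ref{T:main} a single $f_k$ may involve all $n$ variables, and the proof
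is of a different kind. We know of no earlier dimension-free zero-free disc that
depends only on $L(f)$ and an arbitrary degree.

Section~\ref{S:applications} applies Theorem~\ref{T:main} to functions of bounded
degree, to normal approximation and to holomorphic functions.
Theorems~\ref{T:weights} and~\ref{T:main} are proved in Section~\ref{S:proofs},
and Theorem~\ref{T:sharp} in Section~\ref{S:sharp}.

\section{Some applications}\label{S:applications}

The applications below use only the case $m=1$ of Theorem~\ref{T:main}, through
the following observation. Suppose that $\lambda f$ satisfies \eqref{new2} with
$m=1$ for all $\abs\lambda\le\varLambda$. Then
$\abs{\log\E e^{\lambda f}-\lambda\E f}\le2n\alpha^2$ on this disc, and Cauchy's
inequality gives
\begin{equation}\label{cauchy}
  \abs{\kappa_r(f)}\le 2n\alpha^2\,r!\,\varLambda^{-r}\qquad(r\ge2).
\end{equation}

\subsection{Functions of bounded degree}\label{S:degree}

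\begin{thm}\label{T:degree}
Let $f:\Om\to\Complexes$ have degree at most $d$, and let $L=L(f)>0$. Then
$\E e^{\lambda f}\ne0$ for $\abs\lambda\le1/(130dL)$, and
\[
  \abs{\kappa_r(f)}\le 4n\,r!\,L^2(130dL)^{r-2}\qquad\text{for all $r\ge2$.}
\]
\end{thm}

\begin{proof}
We may assume $d\le n$. Take $f_d=f$, $\alpha=1/(100d)$ and
$\varLambda=1/(130dL)$. Since $e^{1/4}<1.3$, we have
$e^{25\alpha d}\varLambda L\le\alpha$. Now apply Theorem~\ref{T:main} and
\eqref{cauchy}, noting that $2\cdot1.3^2<4$.
\end{proof}

By Theorem~\ref{T:sharp}(c), the number $130$ cannot be replaced by $\frac17$,
even for real $f$.

For a comparison with earlier bounds, fix $d\ge3$ and consider
$f=\sum_{\abs V=d}c_V\x^V$ on the uniform cube $\{\pm1\}^n$, where $c_V=\pm1$.
Here $S_d(f)=\binom{n-1}{d-1}$. For most choices of signs we have
$L(f)=O(n^{d/2})$, by Hoeffding's inequality and a union bound over the edges of
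the cube. Theorem~\ref{T:degree} then gives a zero-free disc of radius
$\Omega(n^{-d/2})$. The radius supplied by Theorem~\ref{T:Isaev} or
by~\cite{BarCube} has order $n^{1-d}$. Applying~\cite{BarMulti} with $f$ as the
only term gives order $n^{-(d+1)/2}$.

\subsection{A Berry--Esseen bound}

As in~\cite{Isaev}, cumulant estimates can be combined with the smoothing
inequality. Let $\Phi$ be the standard normal distribution function.

\begin{thm}
Let $f:\Om\to\Reals$ have degree at most $d$ and variance $\sigma^2>0$. Then
\[
  \sup_{x\in\Reals}\;
  \Bigl|\Pr\Bigl(\frac{f(\X)-\E f}{\sigma}\le x\Bigr)-\Phi(x)\Bigr|
  =O\Bigl(\frac{n\,d\,L(f)^3}{\sigma^3}\Bigr),
\]
with an absolute implied constant.
\end{thm}

\begin{proof}
Put $L=L(f)$, $\varGamma=ndL^3/\sigma^3$ and $T=1/(4160\varGamma)$. The Doob
martingale of $f$ has increments bounded by $L$, so $\sigma^2\le nL^2$ and hence
$T\le\sigma/(260dL)$. Let $\varphi$ be the characteristic function of
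$(f(\X)-\E f)/\sigma$. For $\abs t\le T$, Theorem~\ref{T:degree} gives
\[
  \abs{\log\varphi(t)+t^2/2}\le1040\,\varGamma\abs t^3\le t^2/4,
\]
and therefore
$\abs{\varphi(t)-e^{-t^2/2}}\le1040\,\varGamma\abs t^3e^{-t^2/4}$. By
\cite[Section XVI.3]{Feller}, the supremum in question is at most
\[
  \frac1\pi\int_{-T}^T\abs{\varphi(t)-e^{-t^2/2}}\,\frac{dt}{\abs t}
  +\frac{24}{\pi\sqrt{2\pi}\,T}=O(\varGamma).\qedhere
\]
\end{proof}

\subsection{Holomorphic functions}

The functions met in saddle-point integrals are usually holomorphic. For them it
is enough to bound the first derivatives in a complex neighbourhood, and no mixed
derivatives have to be summed.

\begin{thm}
Suppose each $\varOmega_j$ is the closed unit disc. Let $f$ be holomorphic on
$\{\z\in\Complexes^n:\max_j\abs{z_j}<2\}$, with
$\abs{\partial f/\partial z_j}\le a$ there for all $j$, where $a>0$. Then
$\E e^{\lambda f}\ne0$ for $\abs\lambda\le1/(720a)$, and
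$\abs{\kappa_r(f)}\le n\,r!\,(720a)^r/5000$ for all $r\ge2$.
\end{thm}

\begin{proof}
Write $f=\sum_{k\ge0}p_k$ as a sum of homogeneous polynomials. Cauchy's
inequality for $w\mapsto(\partial f/\partial z_j)(w\z)$ shows that
$\abs{\partial p_k/\partial z_j}\le2^{1-k}a$ on $\Om$. Hence
$L(p_k)\le2^{2-k}a$. Let $f_k=p_k$ for $k<n$ and $f_n=\sum_{k\ge n}p_k$. Then
\[
  \sum_{k=1}^ne^{k/4}L(f_k)\le4a\sum_{k\ge1}(e^{1/4}/2)^k\le7.2\,a .
\]
Apply Theorem~\ref{T:main} and \eqref{cauchy} with $\alpha=\frac1{100}$ and
$\varLambda=1/(720a)$.
\end{proof}

\section{Proofs of Theorems \ref{T:weights} and \ref{T:main}}\label{S:proofs}

Whenever $\E e^h\ne0$, we write
\[
  \av g_h=\frac{\E(ge^h)}{\E e^h}.
\]
Section~\ref{S:tail} reduces both theorems to bounds on these complex averages.
The bounds for Theorem~\ref{T:weights} are obtained in
Section~\ref{S:hoeffding}, and those for Theorem~\ref{T:main} in
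Sections~\ref{S:graded}--\ref{S:finish}.

\subsection{From complex averages to tail bounds}\label{S:tail}

Let $f_1,\ldots,f_n$ be functions with mean zero, let $a_1,\ldots,a_n\ge0$, and
let $b_1,\ldots,b_n:(0,\beta_0]\to[1,\infty)$ be nondecreasing functions.
Consider the following property.
\begin{itemize}
\item[(Z)] Whenever $0<\beta\le\beta_0$ and
$\lambda_1,\ldots,\lambda_n\in\Complexes$ satisfy
$\sum_kb_k(\beta)\abs{\lambda_k}a_k\le\beta$, the function
$h=\sum_k\lambda_kf_k$ has $\E e^h\ne0$ and
$\abs{\av{f_k}_h}\le2n\beta\,b_k(\beta)a_k$ for all $k\in[n]$.
\end{itemize}

\begin{lemma}\label{L:tail}
Assume \textup{(Z)}. Let $m\ge1$ and
$\beta_0\ge\beta_1\ge\cdots\ge\beta_n\ge\alpha>0$ be such that
\begin{equation}\label{tailhyp}
  \sum_{k=1}^n(\beta_0/\beta_k)^{m-1}\,b_k(\beta_k)\,a_k\le\alpha .
\end{equation}
Then the cumulant series of $f=f_1+\cdots+f_n$ converges absolutely to a
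logarithm of $\E e^f$, and \eqref{bounds} holds with $K=1/\beta_0$.
\end{lemma}

\begin{proof}
Fix $k$ and put $\varLambda_k=\beta_k/\alpha\ge1$. For
$\abs\lambda\le\varLambda_k$ and $t\in[0,1]$, let
$h_{\lambda,t}=\lambda(f_1+\cdots+f_{k-1}+tf_k)$. Property (Z) applies to
$h_{\lambda,t}$ with $\beta=\beta_k$, because
\[
  \varLambda_k\sum_{l\le k}b_l(\beta_k)a_l
  \le\varLambda_k\sum_{l\le k}b_l(\beta_l)a_l\le\beta_k .
\]
Therefore
\[
  \Psi_k(\lambda)=\lambda\int_0^1\av{f_k}_{h_{\lambda,t}}\,dt
\]
is holomorphic in a neighbourhood of the disc $\abs\lambda\le\varLambda_k$, and
on the disc it is bounded by $B_k=2n\varLambda_k\beta_kb_k(\beta_k)a_k$. It has a
double zero at the origin since $\E f_k=0$. Also
$e^{\Psi_k(\lambda)}=\E e^{h_{\lambda,1}}/\E e^{h_{\lambda,0}}$. Hence
$\sum_k\Psi_k(\lambda)=\log\E e^{\lambda f}$ in a neighbourhood of the closed
unit disc, which proves the first claim.

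The coefficient of $\lambda^r$ in $\Psi_k$ has modulus at most
$B_k\varLambda_k^{-r}$. So the remainder after the terms of degree at most $m$ is
bounded by $mB_k$ on $\abs\lambda=\varLambda_k$. By the Schwarz lemma, it is
bounded by $mB_k\varLambda_k^{-m-1}$ at $\lambda=1$. Finally, for
$2\le r\le m+1$, assumption \eqref{tailhyp} gives
\[
  \sum_kB_k\varLambda_k^{-r}
  =2n\alpha\Bigl(\frac{\alpha}{\beta_0}\Bigr)^{r-2}
     \sum_k\Bigl(\frac{\beta_0}{\beta_k}\Bigr)^{r-2}b_k(\beta_k)a_k
  \le2n\alpha^2\Bigl(\frac{\alpha}{\beta_0}\Bigr)^{r-2}.
\]
Both bounds in \eqref{bounds} follow.
\end{proof}

Adding a constant to $f$ changes only $\kappa_1(f)$, so it is no restriction that
the means vanish. To choose the numbers $\beta_k$ we will use the inequality
\begin{equation}\label{elem}
  x\,e^{y/(4x)}\le1+y\qquad\text{for $y\ge0$ and $x=\max\{1,y/4\}$.}
\end{equation}
For $y\le4$ this follows from the convexity of $e^{y/4}$, and for $y\ge4$ it
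follows from $e<4$.

\subsection{Hoeffding components}\label{S:hoeffding}

We integrate one variable at a time and control arguments of complex numbers, as
in Barvinok~\cite{BarMulti}. This costs a factor $1/\cos\beta$ for each
coordinate. A coordinate in which the integrand has mean zero is cheaper, through
a cancellation of the kind used in the correlation equations of
\cite{GM,Israel}. To record both effects we refine the Banach algebra of
decompositions from~\cite{Isaev}.

Fix $0<\beta\le\frac12$ and put $b=(\cos\beta)^{-1/2}$. A \textit{term} is a
triple $(g,W,A)$, where $A\subseteq W\subseteq[n]$, the function $g$ depends only
on the coordinates in $W$, and $\E_jg=0$ for all $j\in A$. Its \textit{cost} is
$b^{2\abs W-\abs A}\norm g_\infty$. For any function $g$, let $\norm g_*$ be the
infimum of the total cost over all ways of writing $g$ as a finite sum of terms.
This is a norm, and $\norm g_\infty\le\norm g_*\le b^{2n}\norm g_\infty$.

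If $(g,W,A)$ and $(g',W',A')$ are terms, then so is
\[
  \bigl(gg',\ W\cup W',\ (A\setminus W')\cup(A'\setminus W)\bigr).
\]
Its cost is at most the product of the two costs, since a coordinate in
$W\cap W'$ contributes $b^2$ to it and at least $b$ to each factor. Hence
$\norm\cdot_*$ is submultiplicative.

\begin{prop}\label{P:hoeffding}
Suppose $\sum_{V\ni j}b^{\abs V-1}\norm{h_V}_\infty\le\beta$ for all $j\in[n]$.
Then $\E e^h\ne0$, and $\abs{\av g_h}\le\norm g_*$ for every $g$. If $(g,W,A)$ is
a term of cost $c$ with $A\ne\emptyset$, then $\abs{\av g_h}\le2\beta c/b$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Fix any $j\in[n]$. Write
$H=\sum_{V\ni j}h_V$ and $h'=h-H$. A subscript $u\in\varOmega_j$ will indicate
that $x_j$ is set equal to $u$. Norms and averages of the resulting functions
refer to the other $n-1$ coordinates.

By assumption, $\norm{H_u}_*\le\beta$. For $t\in[0,1]$, the Hoeffding components
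of $h'+tH_u$ are $h_V+t(h_{V\cup\{j\}})_u$ for $V\not\ni j$. So the induction
hypothesis applies to $h'+tH_u$, and
\[
  Z(u):=\av{e^{H_u}}_{h'}=\exp\int_0^1\av{H_u}_{h'+tH_u}\,dt
\]
is nonzero with argument in $[-\beta,\beta]$. Taking real parts, we get
\begin{equation}\label{Z1}
  \abs{\E Z(X_j)}\ge b^{-2}\,\E\abs{Z(X_j)}>0 .
\end{equation}
In particular $\E e^h=\E e^{h'}\cdot\E Z(X_j)\ne0$. Since $\E_jH=0$ and
$\norm{e^{H_u}-1-H_u}_*\le e^\beta-1-\beta$, we also have
\begin{equation}\label{Z2}
  \abs{\E Z(X_j)}\ge2+\beta-e^\beta\ge0.85 .
\end{equation}

Now let $(g,W,A)$ be a term of cost $c$. If $W=\emptyset$, then
$\abs{\av g_h}=c$. If $A=\emptyset$ and $W\ne\emptyset$, choose $j\in W$. Then
$\norm{g_u}_*\le c/b^2$, and \eqref{Z1} gives
\[
  \abs{\av g_h}
  =\frac{\bigl|\E\bigl(Z(X_j)\av{g_{X_j}}_{h'+H_{X_j}}\bigr)\bigr|}
        {\abs{\E Z(X_j)}}\le c .
\]
If $A\ne\emptyset$, choose $j\in A$. Then $\norm{g_u}_*\le c/b$ and $\E_jg=0$, so
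\eqref{Z2} gives
\[
  \abs{\av g_h}
  =\frac{\bigl|\E\av{g_{X_j}(e^{H_{X_j}}-1)}_{h'}\bigr|}{\abs{\E Z(X_j)}}
  \le\frac{e^\beta-1}{0.85}\cdot\frac cb\le\frac{2\beta c}{b}\le c .
\]
The bound $\abs{\av g_h}\le\norm g_*$ for general $g$ follows by linearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:weights}]
Take $f_k=f^{(k)}$, $a_k=S_k(f)$, $b_k(\beta)=(\cos\beta)^{-(k-1)/2}$ and
$\beta_0=\frac12$. Apply Proposition~\ref{P:hoeffding} to the terms $(f_V,V,V)$
with $\abs V=k$. Since $\sum_{\abs V=k}\norm{f_V}_\infty\le nS_k(f)$, this
yields~(Z).

It remains to verify \eqref{tailhyp}. For $m=1$, take $\beta_k=\alpha$. For
$p=m-1\ge1$, put $y=(k-1)/p$, $x=\max\{1,y/4\}$ and
$\beta_k=\max\{\alpha,\beta_0/\sqrt x\}$. This sequence is nonincreasing in $k$.
As $1/\cos\beta\le e^{\beta^2}$ for $\beta\le\frac12$, we have
$b_k(\beta_k)\le b_k(\alpha)e^{(k-1)/(8x)}$. By \eqref{elem},
\[
  (\beta_0/\beta_k)^pb_k(\beta_k)
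  \le b_k(\alpha)\bigl(xe^{y/(4x)}\bigr)^{p/2}
  \le b_k(\alpha)\sqrt{\omega_p(k-1)} .
\]
So \eqref{new1} implies \eqref{tailhyp}, and Lemma~\ref{L:tail} completes the
proof.
\end{proof}

To recover Theorem~\ref{T:Isaev}, observe that
$\sqrt{\omega_p(l)}\le\sum_{t=0}^p\binom lt$ for all integers $p,l\ge0$. Indeed,
for $l\le p$ the sum equals $2^l\ge e^{l/2}$. For $l>p\ge1$ it is at least $2^p$
and at least $(l/p)^p$, and hence at least $(2l/p)^{p/2}$. Dividing \eqref{old}
by $2^t$ and summing over $t\in[m]$ therefore gives \eqref{new1}. The bounds
\eqref{bounds} with $K=2$ are stronger than those of Theorem~\ref{T:Isaev}.

\subsection{Graded families and complex product measures}\label{S:graded}

A \textit{graded family} $G$ is a power series $G_w=\sum_{k\ge0}w^kg_k$ that
converges in the supremum norm for all $w\in\Complexes$ and in which
$g_k:\Om\to\Complexes$ has degree at most $k$. Degrees are subadditive under
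multiplication, so sums, products and exponentials of graded families are graded.
Fixing or integrating a coordinate also preserves this property. Put
\[
  \norm G=\max_{\abs w\le1}\norm{G_w}_\infty .
\]
Fix $0<\beta\le\frac1{100}$. Call a graded family $F$ \textit{admissible} if
$L(F_w)\le\beta$ for all $\abs w\le1$. The following estimate is the core of the
paper.

\begin{prop}\label{P:graded}
Let $F$ be admissible and $\abs w\le e^{-25\beta}$. Then $\E e^{F_w}\ne0$, and
$\abs{\av{G_w}_{F_w}}\le\norm G$ for every graded family $G$.
\end{prop}

It is enough to prove that
\begin{equation}\label{goal}
  \abs{\E(G_we^{F_w})}\le\norm G\,\abs{\E e^{F_w}},
\end{equation}
because the choice $G=e^{-F}$ then shows that $\E e^{F_w}\ne0$. We may also
assume that each $\varOmega_j$ is finite. To see this, replace the law of each
$X_j$ by the empirical measure of $N$ independent samples. The average of a
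bounded function $g$ under the product of these measures has mean $\E g$ and
variance at most $n\norm g_\infty^2/N$. So \eqref{goal} passes to the limit
$N\to\infty$. The sets $\varOmega_j$ are finite from here until the proof of
Proposition~\ref{P:graded} is complete.

We will vary the underlying measure and allow it to be complex. For a complex
measure $\nu$ on a finite set, write $\nu(g)=\sum_u\nu(u)g(u)$, and let $\abs\nu$
be its variation measure. The \textit{width} of a measure $\nu$ on $\varOmega_j$
is
\[
  \min_{y\in\varOmega_j}\sqrt{\abs\nu(\varOmega_j\setminus\{y\})}.
\]
Probability measures have width at most $1$, and point masses $\delta_y$ have
width $0$. For $\rho,\eps>0$, let $\calC(\rho,\eps)$ be the class of complex
measures $\nu$ on any of the sets $\varOmega_j$ such that
\[
  \nu(\varOmega_j)=1,\qquad \abs\nu(\varOmega_j)\le\cosh\eps,\qquad
  \text{$\nu$ has width at most $\rho$.}
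\]

Fix a number $M\in(1,1.001]$, which will eventually tend to $1$. Let
$\nu=\nu_1\otimes\cdots\otimes\nu_n$, where each factor has total mass $1$. For
$\gamma\ge0$, we call $\nu$ \textit{$\gamma$-good} if
\begin{equation}\label{good}
  \nu(e^{F_w})\ne0\qquad\text{and}\qquad
  \abs{\nu(G_we^{F_w})}\le M\norm G\,\abs{\nu(e^{F_w})}
\end{equation}
for all admissible $F$, all graded $G$ and all $\abs w\le e^{-\gamma}$. By
scaling $G$, an equivalent requirement is that, for the same $F$ and $w$,
\begin{equation}\label{good2}
  \nu\bigl((1+G_w)e^{F_w}\bigr)\ne0\qquad\text{whenever $\norm G<1/M$.}
\end{equation}
For $A\ge0$, consider the following statement.
\begin{itemize}
\item[$P(A)$:] For every $\rho>0$, every product of probability measures of width
at most $\rho$ is $A\sqrt\rho$-good.
\end{itemize}
It suffices to check this for $\rho\le1$. We first prove it with a constant that
depends on the dimension.

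\begin{lemma}\label{L:start}
$P(A)$ holds for some finite $A=A(n,M)$.
\end{lemma}

\begin{proof}
Let $F$ be admissible. Since $F_0$ is constant, the Schwarz lemma gives
$L(F_w)\le\beta\abs w$ for $\abs w\le1$. If $\mu$ is a product of probability
measures of width at most $\rho\le1$, then some point $\y$ has
$\mu(\Om\setminus\{\y\})\le n\rho^2$. For $\abs w\le e^{-A\sqrt\rho}$, it follows
that
\[
  \mu\bigl(\abs{e^{F_w-F_w(\y)}-1}\bigr)
  \le n\rho^2\bigl(\exp(ne^{-A\sqrt\rho})-1\bigr).
\]
The right side tends to $0$ as $A\to\infty$, uniformly in $\rho\in(0,1]$. Once it
is at most $(M-1)/(M+1)$, we have $\mu(\abs{e^{F_w}})\le M\abs{\mu(e^{F_w})}$,
which implies \eqref{good}.
\end{proof}

The dependence on $n$ will be removed by a self-improving argument in two steps.
In Section~\ref{S:split} we pass from probability measures to narrower, slightly
complex measures at no cost in $\gamma$. In Section~\ref{S:discs} we return from
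complex measures to probability measures at a small cost.

\subsection{Splitting a probability measure}\label{S:split}

The next lemma is in the spirit of the localization schemes of Chen and
Eldan~\cite{CE}. Our pieces are complex, and they are chosen so that their
integrals against a given function $Z$ have a common argument.

\begin{lemma}\label{L:split}
Let $\mu$ be a probability measure on $\varOmega_j$ of width at most
$\rho\in(0,1]$. Let $Z:\varOmega_j\to\Complexes\setminus\{0\}$ satisfy
$\abs{Z(u)/Z(v)-1}\le1.01\beta$ for all $u,v$. Then $\mu(Z)\ne0$, and
\[
  \frac{\mu}{\mu(Z)}=\sum_{u\in\varOmega_j}\pi(u)\,\frac{\nu^u}{\nu^u(Z)}
\]
for a probability measure $\pi$ and measures
$\nu^u\in\calC\bigl(\frac25\rho,\frac{25}4\beta\rho\bigr)$ with $\nu^u(Z)\ne0$.
\end{lemma}

\begin{proof}
Put $\eta=1.01\beta$ and
\[
  \chi(v)=1-\frac{\mu(Z)}{Z(v)}=\sum_u\mu(u)\Bigl(1-\frac{Z(u)}{Z(v)}\Bigr).
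\]
Then $\abs{\chi(v)}\le\eta(1-\mu(v))<1$, so $\mu(Z)\ne0$. Define
\[
  \vartheta(v)=\tfrac1{16}\,\mu(v)(1-\mu(v)),\qquad
  s=\vartheta(\varOmega_j),\qquad
  \pi=\frac{\mu-\vartheta}{1-s}.
\]
We have $s=\frac1{16}\bigl(1-\sum_v\mu(v)^2\bigr)\le
\min\{\frac1{16},\frac18\rho^2\}$, and $\pi$ is a probability measure. Let
\[
  Q=\mu-(1-\chi)(\mu-\vartheta),\qquad
  \zeta^u=(1-s)(1-\chi(u))\,\delta_u+Q .
\]
Then $\sum_u\pi(u)\zeta^u=\mu$. Since $(1-\chi)Z$ is the constant $\mu(Z)$, we
get $Q(Z)=s\mu(Z)$, and hence $\zeta^u(Z)=\mu(Z)$ for every $u$. It remains to
show that $\zeta^u$ has nonzero total mass and that
$\nu^u=\zeta^u/\zeta^u(\varOmega_j)$ lies in the stated class.

As $Q-\vartheta=\chi(\mu-\vartheta)$, we have
$\abs{Q(v)-\vartheta(v)}\le16\eta\,\vartheta(v)$. Therefore
\[
  \frac{\zeta^u}{1-\chi(u)}=(1-s)\delta_u+(1+\phi)\vartheta
  \qquad\text{with}\qquad
  \norm\phi_\infty\le\frac{17\eta}{1-\eta}\le17.4\beta\le0.174 .
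\]
The total mass $c$ of this measure satisfies $\abs c\ge1-0.174/16\ge0.989$. Thus
\[
  \abs{\nu^u}(\varOmega_j\setminus\{u\})\le\frac{1.174\,s}{0.989}
  \le\Bigl(\frac25\rho\Bigr)^2 .
\]
Finally, let $Y$ be a random variable that equals $1$ with probability $1-s$ and
$1+\phi(v)$ with probability $\vartheta(v)$. Then $\E Y=c$ and
$\E\abs Y^2\le\abs c^2+\E\abs{Y-1}^2$. Consequently
\[
  \abs{\nu^u}(\varOmega_j)^2\le\frac{\E\abs Y^2}{\abs c^2}
  \le1+\frac{(17.4\beta\rho)^2}{8\cdot0.989^2}
  \le1+\Bigl(\frac{25}4\beta\rho\Bigr)^2
  \le\cosh^2\Bigl(\frac{25}4\beta\rho\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{L:hull}
Let $0<\rho\le1$ and $\calC=\calC\bigl(\frac25\rho,\frac{25}4\beta\rho\bigr)$. If
every product of measures from $\calC$ is $\gamma$-good, then so is every product
of probability measures of width at most $\rho$.
\end{lemma}

\begin{proof}
We show by induction on $j$ that a product is $\gamma$-good if its first $j$
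factors are probability measures of width at most $\rho$ and its other factors
lie in $\calC$. The case $j=0$ is the assumption.

Take such a product with $j\ge1$, and let $\mu$ be its $j$th factor. Write
$\nu[\sigma]$ for the product in which $\mu$ is replaced by $\sigma$. By
induction, $\nu[\sigma]$ is $\gamma$-good for all $\sigma\in\calC$, and in
particular for point masses. Fix an admissible $F$, a graded $G$ and
$\abs w\le e^{-\gamma}$, and put
\[
  Z(u)=\nu[\delta_u](e^{F_w}),\qquad Y(u)=\nu[\delta_u](G_we^{F_w}).
\]
Then $Z$ has no zeros. For $u,v\in\varOmega_j$, the family
$D=F|_{x_j=u}-F|_{x_j=v}$ is graded and $\norm D\le\beta$. Applying \eqref{good}
to $\nu[\delta_v]$ and the graded family $e^D-1$, we find that
\[
  \abs{Z(u)/Z(v)-1}\le M(e^\beta-1)\le1.01\beta .
\]
By Lemma~\ref{L:split}, $\mu(Z)\ne0$ and $\mu(Y)/\mu(Z)$ is a convex combination
of numbers $\sigma(Y)/\sigma(Z)$ with $\sigma\in\calC$. Each of these equals
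$\nu[\sigma](G_we^{F_w})/\nu[\sigma](e^{F_w})$, so it has modulus at most
$M\norm G$. This proves \eqref{good} for $\nu[\mu]$.
\end{proof}

\subsection{Analytic discs}\label{S:discs}

The grading enters only in the next lemma. We place each complex measure on an
analytic disc whose boundary consists of probability measures. The pole at the
centre is cancelled by a power of $w$, as in the classical proof of the
Bernstein--Walsh inequality; see~\cite{Ransford}.

\begin{lemma}\label{L:discs}
Assume $P(A)$ and let $\rho,\eps>0$. Then every product of measures from
$\calC(\rho,\eps)$ is $\gamma$-good, where
\[
  \gamma=\eps+A\sqrt{\tfrac{10}9\rho+\tfrac53\eps}.
\]
\end{lemma}

\begin{proof}
Let $\nu=\nu_1\otimes\cdots\otimes\nu_n$ be such a product. For each $j$, choose
$y_j$ with $\abs{\nu_j}(\varOmega_j\setminus\{y_j\})\le\rho^2$. Add a nonnegative
multiple of $\delta_{y_j}$ to $\abs{\nu_j}$ to obtain a measure $\sigma_j$ of
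total mass $\cosh\eps$. For $z=e^{it}$ with $t\in\Complexes$, define
\[
  \nu_j^z=\frac{(\cosh\eps-\cos t)\,\sigma_j+(\cosh\eps\cos t-1)\Re\nu_j
           +\sinh\eps\sin t\,\Im\nu_j}{\sinh^2\eps}.
\]
This is a Laurent polynomial in $z$ with exponents $-1,0,1$. It has total mass
$1$ for all $z\ne0$, and it equals $\nu_j$ at $z=e^{-\eps}$, that is, at
$t=i\eps$. For real $t$ it is a probability measure, by the Cauchy--Schwarz
inequality, the bound $\sigma_j\ge\abs{\nu_j}$ and the identity
\[
  (\cosh\eps\cos t-1)^2+\sinh^2\eps\sin^2t=(\cosh\eps-\cos t)^2 .
\]

We next bound its width for real $t$. The quantity
$\nu_j^z(\varOmega_j\setminus\{y_j\})$ is a quadratic form in
$(\cos\frac t2,\sin\frac t2)$ with values in $[0,1]$, so its square root is a
seminorm of this vector. At $t=0$ the form is at most $\rho^2$, since
$\nu_j^1=(\sigma_j+\Re\nu_j)/(\cosh\eps+1)$. At $t=\pi$ it is at most $1$. By the
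triangle inequality, the width of $\nu_j^z$ is at most
\begin{equation}\label{width}
  \rho+\abs{\sin\tfrac t2}=\rho+\tfrac12\abs{1-z}.
\end{equation}

Let $\xi(z)=\frac{10}9\rho+\frac53(1-z)$ and $\psi(z)=A\sqrt{\xi(z)}$, using the
principal branch. Then $\psi$ is holomorphic near the closed unit disc. Since
$\Re(1-z)\ge0$ on the disc, we have $\Re\xi\ge\frac{10}9\rho$ and
\[
  \abs\xi\ge\sqrt{(\tfrac{10}9\rho)^2+(\tfrac53\abs{1-z})^2}
  \ge\tfrac45\cdot\tfrac{10}9\rho+\tfrac35\cdot\tfrac53\abs{1-z}.
\]
Using $(\Re\sqrt\xi)^2=\frac12(\abs\xi+\Re\xi)$, we obtain
\begin{equation}\label{psi}
  \Re\psi(z)\ge A\sqrt{\rho+\tfrac12\abs{1-z}}\qquad(\abs z\le1).
\end{equation}

Now let $F$ be admissible, let $G$ be graded with $\norm G<1/M$, and expand the
graded family $(1+G_w)e^{F_w}=\sum_kw^k\phi_k$. Here $\phi_0$ is a nonzero
constant and $\sum_k\norm{\phi_k}_\infty<\infty$. Put
$\nu^z=\nu_1^z\otimes\cdots\otimes\nu_n^z$. Since $\phi_k$ has degree at most $k$
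and each $\nu_j^z$ has total mass $1$, the function $z^k\nu^z(\phi_k)$ is a
polynomial in $z$. It is bounded by $\norm{\phi_k}_\infty$ on the unit circle,
and hence on the unit disc. Therefore
\[
  \varXi(c,z)=\sum_{k\ge0}c^ke^{-k\psi(z)}\,z^k\nu^z(\phi_k)
\]
is continuous for $\abs c,\abs z\le1$ and holomorphic in $z$ for $\abs z<1$. For
$z\ne0$,
\[
  \varXi(c,z)=\nu^z\bigl((1+G_w)e^{F_w}\bigr),\qquad w=cze^{-\psi(z)} .
\]
By $P(A)$, \eqref{width} and \eqref{psi}, this is nonzero whenever $\abs z=1$ and
$\abs c\le1$. So the winding number of $\varXi(c,\cdot)$ along the unit circle
does not depend on $c$. It is zero, because $\varXi(0,z)=\phi_0$. By the argument
principle, $\varXi$ has no zeros at all. Taking $z=e^{-\eps}$, we obtain
\eqref{good2} for all $\abs w\le e^{-\eps-\psi(e^{-\eps})}$. Since
$1-e^{-\eps}\le\eps$, this includes all $\abs w\le e^{-\gamma}$.
\end{proof}

\subsection{From graded families to functions}\label{S:finish}

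\begin{proof}[Proof of Proposition \ref{P:graded}]
Assume $P(A)$ and let $0<\rho\le1$. Note that
$\frac{25}4\beta\rho\le\frac1{16}\rho$. By Lemmas~\ref{L:discs}
and~\ref{L:hull}, every product of probability measures of width at most $\rho$
is $\gamma$-good with
\[
  \gamma=\tfrac{25}4\beta\rho+A\sqrt{\tfrac49\rho+\tfrac5{48}\rho}
  \le\bigl(\tfrac{25}4\beta+\theta A\bigr)\sqrt\rho,
  \qquad\text{where }\theta=\tfrac{\sqrt{79}}{12}<\tfrac34 .
\]
Thus $P(A)$ implies $P(\frac{25}4\beta+\theta A)$. The map
$A\mapsto\frac{25}4\beta+\theta A$ is a contraction whose fixed point is less
than $25\beta$. Starting from Lemma~\ref{L:start}, we reach $P(25\beta)$ after
finitely many steps. Taking $\rho=1$ shows that the law of $\X$ is
$25\beta$-good. This holds for every $M\in(1,1.001]$, and letting $M\to1$ gives
\eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We may assume that $\E f_k=0$ for all $k$, so that $f_0=0$. We verify (Z) with
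$a_k=L(f_k)$, $b_k(\beta)=e^{25\beta k}$ and $\beta_0=\frac1{100}$. Let $\beta$,
$\lambda_k$ and $h$ be as in (Z), and put $R=e^{25\beta}$. The family
$F_w=\sum_k(Rw)^k\lambda_kf_k$ is admissible and $F_{1/R}=h$. By
Proposition~\ref{P:graded}, $\E e^h\ne0$.

Fix $k$ and write $f_k=\sum_{j=1}^ng_j$, where
$g_j=(I-\E_j)\E_{j+1}\cdots\E_nf_k$. Each $g_j$ has degree at most $k$, and
satisfies $\norm{g_j}_\infty\le L(f_k)$ and $\E_jg_j=0$. The family $\E_jF$ is
admissible, and $H=F-\E_jF$ has $\norm H\le\beta$. Put $h'=\E_jh$. Since $h'$
does not depend on $x_j$, we have $\av{g_j}_{h'}=0$. Apply
Proposition~\ref{P:graded} at $w=1/R$ to the admissible family $\E_jF$ and the
graded families $(Rw)^kg_j(e^{H_w}-1)$ and $e^{H_w}-1$. This gives
\[
  \abs{\av{g_j}_h}
  =\biggl|\frac{\av{g_j(e^{h-h'}-1)}_{h'}}{1+\av{e^{h-h'}-1}_{h'}}\biggr|
  \le\frac{e^\beta-1}{2-e^\beta}\,R^kL(f_k)\le2\beta R^kL(f_k).
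\]
Summing over $j$ proves (Z).

For $m=1$, condition \eqref{new2} is \eqref{tailhyp} with $\beta_k=\alpha$. For
$p=m-1\ge1$, put $y=k/p$, $x=\max\{1,y/4\}$ and
$\beta_k=\max\{\alpha,\beta_0/x\}$. By \eqref{elem},
\[
  (\beta_0/\beta_k)^pe^{25\beta_kk}
  \le e^{25\alpha k}\bigl(xe^{y/(4x)}\bigr)^p
  \le e^{25\alpha k}\omega_p(k).
\]
So \eqref{tailhyp} holds in this case too, and Lemma~\ref{L:tail} completes the
proof.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

\subsection{The base in Theorem \ref{T:weights}}

We prove part (a). Choose $a\in(0,\alpha)$ with $b^2\cos a<1$. Write
$X_j=(U_j,U'_j)$ and $\varSigma=U_1+\cdots+U_n$, and define
\[
  f=ia\varSigma+U'_1\cdots U'_n\,q,\qquad
  q=2i\arcsin\bigl(2^{-1/2}(\cos a)^{n/2}e^{-ia\varSigma/2}\bigr).
\]
Then $\cosh q=1-(\cos a)^ne^{-ia\varSigma}$. Averaging first over the $U'_j$, we
get
\[
  \E e^f=\E\bigl(e^{ia\varSigma}\cosh q\bigr)=(\cos a)^n-(\cos a)^n=0 .
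\]
For $n\ge2$, the nonzero Hoeffding components are $f_{\{j\}}=iaU_j$ and
$f_{[n]}=U'_1\cdots U'_n\,q$. Since $\abs{\arcsin z}\le\frac\pi2\abs z$ for
$\abs z\le1$, we have $\abs q\le3(\cos a)^{n/2}$. Hence
\[
  \sum_kk^pb^{k-1}S_k(f)\le a+3n^p(b^2\cos a)^{n/2},
\]
which is less than $\alpha$ for large $n$.\qed

\subsection{Zeros from phase transitions}

For the other two parts we use the principle of Yang and Lee~\cite{YL} that a
phase transition forces complex zeros. For $\y\in\{\pm1\}^N$, let $\bar y$ be the
average of the coordinates. Put
$J(u)=\frac{1+u}2\log(1+u)+\frac{1-u}2\log(1-u)$ for $u\in[-1,1]$.

\begin{lemma}\label{L:YL}
Let $q$ be a real polynomial with $q(0)=q'(0)=0$, and let
$q_N:\{\pm1\}^N\to\Reals$ satisfy $\max_{\y}\abs{q_N(\y)-q(\bar y)}\to0$. Suppose
that $r>0$ and $r\abs{q(u)}>J(u)$ for some $u\in[-1,1]$. Then, for all large $N$,
the function $\lambda\mapsto\E e^{\lambda Nq_N}$ has a zero with
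$\abs\lambda<r$, where the expectation is uniform on $\{\pm1\}^N$.
\end{lemma}

\begin{proof}
Otherwise, for infinitely many $N$, the function
$\Psi_N(\lambda)=\frac1N\log\E e^{\lambda Nq_N}$ is holomorphic for
$\abs\lambda<r$. These functions vanish at $0$ and their real parts are uniformly
bounded above. By the Borel--Carath\'eodory inequality and Montel's theorem, a
subsequence converges to a holomorphic function $\Psi$. For real $\lambda$,
Stirling's formula gives
\[
  \Psi(\lambda)=\max_{\abs u\le1}\bigl(\lambda q(u)-J(u)\bigr).
\]
Since $J(u)\ge u^2/2$ and $q(u)=O(u^2)$, this is zero for all small real
$\lambda$. So $\Psi$ vanishes identically. But the assumption on $r$ makes
$\Psi(\lambda)$ positive for some $\lambda\in(-r,r)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(c)}]
Let $s$ be the largest odd integer less than $d$, so that $s\ge d/3$. Let $T_s$
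be the Chebyshev polynomial, and put
\[
  q(u)=\tfrac12\int_0^uT_s(v)\,dv,\qquad f(\x)=nq(\bar x).
\]
Then $f$ has degree at most $d$, and $L(f)\le1$ because $\abs{T_s}\le1$ on
$[-1,1]$. Near $0$ we have $\abs{q(u)}=su^2/4+O(u^4)$ and $J(u)=u^2/2+O(u^4)$.
Hence Lemma~\ref{L:YL} applies with $r=7/d>2/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(b)}]
Put $a=\alpha/3$ and $\tau=\tan a$. Since $\log(1+\tau)>2\alpha/7$, we can fix an
integer $\ell\ge1$ such that $d=2\ell+2$ and $r=(1+\tau)^{-\ell}$ satisfy
\begin{equation}\label{choice}
  2ae^{\alpha/7}+4d^{p+1}e^{\alpha d/7}r\le\alpha .
\end{equation}
Consider the homogeneous polynomial
\[
  Q(u,v)=u^2(u^2-iuv-v^2)^\ell=\sum_{l=0}^dc_lu^{d-l}v^l .
\]
On $[-1,1]^2$ we have $\abs{u^2-iuv-v^2}^2=u^4-u^2v^2+v^4\le1$, and so
$\abs{\partial Q/\partial u}\le2+3\ell\le\frac32d$. On the other hand, the real
polynomial $q(u)=Q(u,i\tau)=u^2(u^2+\tau u+\tau^2)^\ell$ satisfies
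$rq(1)\ge1>J(1)$.

For $\y\in\{\pm1\}^N$, let $e_l(\y)$ be the average of $\prod_{j\in V}y_j$ over
the $l$-element sets $V\subseteq[N]$. Comparing sampling with and without
replacement shows that $\abs{e_l(\y)-\bar y^l}\le l^2/N$. For
$(\y,\z)\in\{\pm1\}^N\times\{\pm1\}^{N'}$, define
\[
  g(\y,\z)=\sum_lc_l\,e_{d-l}(\y)\,e_l(\z),\qquad
  q_N(\y)=\sum_lc_l\,e_{d-l}(\y)\,(i\tau)^l .
\]
The function $q_N$ is real, and all Hoeffding components of $g$ have order
exactly $d$.

Changing $y_j$ changes $e_l(\y)$ by $\pm\frac{2l}Ne_{l-1}(\y')$, where $\y'$
omits the $j$th coordinate. Hence it changes $Ng$ by at most
$2\max_{[-1,1]^2}\abs{\partial Q/\partial u}+O_\ell(1/N+1/N')$. Changing $z_j$
changes $Ng$ by $O_\ell(N/N')$. By this and Lemma~\ref{L:YL}, we can fix $N$ so
that $\E e^{\lambda Nq_N}$ has a zero with $\abs\lambda<r$, and $L(Ng)\le4d$ for
all large $N'$.

Let $\nu$ be the complex measure on $\{\pm1\}^{N'}$ with density
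$(\cos a)^{-N'}e^{ia\sum_jz_j}$ with respect to the uniform measure. Then
$\nu(\prod_{j\in V}z_j)=(i\tau)^{\abs V}$ for every $V$. Independent random
subsets of $[N']$ of bounded sizes are disjoint with probability tending to $1$.
Therefore $\nu(e_{l_1}\cdots e_{l_s})\to(i\tau)^{l_1+\cdots+l_s}$ as
$N'\to\infty$, and these numbers have modulus at most $1$. It follows that
$\nu(g(\y,\cdot)^s)\to q_N(\y)^s$ for each $s$, with the uniform bound
$(\sum_l\abs{c_l})^s$. Summing the exponential series, we obtain
\[
  (\cos a)^{-N'}\,\E\exp\Bigl(ia\sum_jz_j+\lambda Ng\Bigr)
  \longrightarrow\E e^{\lambda Nq_N}
\]
locally uniformly in $\lambda$. By Hurwitz's theorem, for large $N'$ there is
$\lambda$ with $\abs\lambda<r$ such that $f=ia\sum_jz_j+\lambda Ng$ has
$\E e^f=0$. Here $L(f^{(1)})=2a$ and $L(f^{(d)})\le4dr$, while $f^{(k)}=0$ for
all other $k$. The required bound is \eqref{choice}.
\end{proof}

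\end{document}
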